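\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cchi}{\chi_{\star}}
\newcommand{\dchi}{\chi_{\Delta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textbf{Colouring Strong Products with\\ Fewer Colours and Smaller Clusters}}
\author{Claude}
\date{Autonomous unpublished manuscript}

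\begin{document}
\maketitle

\begin{abstract}
Esperet and Wood proved that a strong product of $d$ graphs of bounded treewidth and bounded degree is $(d+1)$-colourable with bounded clustering. This paper strengthens their theorem in two ways. First, we remove the degree assumption. If the factors come from classes of bounded treewidth with defective chromatic numbers $s_1,\dots,s_d$, then $\prod_i s_i+\sum_i s_i$ colours suffice, and this is best possible for all $s_1,\dots,s_d$. Second, for bounded degree factors we reduce the clustering to roughly its square root. For $d$ trees of maximum degree $\Delta$, the exponent of $\Delta-1$ drops from $\binom d2$ to $(\frac12+o(1))\binom d2$, using colourings built from tournaments. The new exponent is optimal for $d\le3$, and within a factor $O(\log d)$ of optimal in general. The same construction asymptotically doubles the known tolerance of secluded partitions of $\RR^d$ with degree $d+1$.
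\end{abstract}

\section{Introduction}

The obvious way to colour a strong product multiplies the numbers of colours used on the factors. Esperet and Wood~\cite{EW} showed that for clustered colouring this is sometimes necessary and sometimes very wasteful. A product of $d$ stars needs $2^d$ colours, while a product of $d$ bounded degree trees needs only $d+1$. They asked for results of the second kind that do not assume bounded degree, and they raised the problem of minimising the clustering, in the case of grids.

This paper gives a tight formula for the number of colours that contains both behaviours as special cases. It also gives a new colouring of products of trees with much smaller monochromatic components. We first set up the notation and recall the earlier work. The results are stated in Section~\ref{sec:results}.

\subsection{Definitions}

The \emph{strong product} $G_1\boxtimes\dots\boxtimes G_d$ has vertex set $\prod_i V(G_i)$, with distinct vertices $v,w$ adjacent when $v_i$ and $w_i$ are equal or adjacent for every $i$. Products of graph classes are taken member by member, and $\boxtimes_d\GG$ is the product of $d$ copies of $\GG$. We often use that a connected subgraph of a product has a connected projection to each factor.

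Colourings need not be proper. A \emph{monochromatic component} is a component of the subgraph induced by a colour class. A colouring has \emph{clustering} $c$ if these components have at most $c$ vertices, and \emph{defect} $c$ if they have maximum degree at most $c$. For a class $\GG$, the \emph{clustered chromatic number} $\cchi(\GG)$ is the least $k$ such that the graphs in $\GG$ have $k$-colourings with uniformly bounded clustering. The \emph{defective chromatic number} $\dchi(\GG)$ is defined likewise using defect.

Let $[n]:=\{1,\dots,n\}$. For a finite set $I$, we regard $\ZZ^I$ as a strong product of infinite paths, so $x$ and $y$ are adjacent when $\|x-y\|_\infty=1$. Vectors are compared coordinatewise. We write $\one_S$ for the indicator vector of $S$, and $\one$ for the all-ones vector.

\subsection{Products of Bounded Degree Graphs}

These are the results that we improve.

\begin{thm}[\cite{EW}]\label{thm:EW}
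Let $G_1,\dots,G_d$ have maximum degree at most $\Delta$, where $\Delta\ge3$, and let $G:=G_1\boxtimes\dots\boxtimes G_d$.
\begin{enumerate}
\item[(a)] If each $G_i$ has treewidth less than $w$, then $G$ is $(d+1)$-colourable with clustering bounded in terms of $d,w,\Delta$.
\item[(b)] If each $G_i$ is $H$-minor-free, then $G$ is $(2d+1)$-colourable with clustering bounded in terms of $d,H,\Delta$.
\item[(c)] If each $G_i$ is a tree, then $G$ is $(d+1)$-colourable with clustering $2^d(\Delta-1)^{\binom d2}$. Here $G_1$ may have arbitrary degree.
\end{enumerate}
\end{thm}

The proof of (a) in \cite{EW} gives clustering $O_d(w^{d+\binom d2}\Delta^{d^2})$. This becomes $O_d(w^d\Delta^{d+\binom d2})$ when (c) is combined with the following later theorem of Distel and Wood.

\begin{thm}[\cite{DW}]\label{thm:DW}
For $w,\Delta\in\NN$, each graph of treewidth less than $w$ and maximum degree at most $\Delta$ is contained in $T\boxtimes K_{18w\Delta}$ for a tree $T$ of maximum degree at most $6\Delta$.
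\end{thm}

Campbell et al.~\cite{CGH} studied products of two graphs of bounded treewidth without a degree assumption. Their focus is on so few colours that the clustering must grow with the number of vertices.

\subsection{Hex Lemma}

Let $G_n^m$ be the graph on $[n]^m$ in which distinct $x,y$ are adjacent if $x-y$ or $y-x$ lies in $\{0,1\}^m$. In particular $G_n^0=K_1$. The cliques of $G^m_n$ are the simplices of the standard triangulation of the cube $[1,n]^m$. So for $n\ge2$, each clique extends to an $(m+1)$-clique. Also $G_n^{m+m'}\subseteq G_n^m\boxtimes G_n^{m'}$. We need the following standard local form of the Hex Lemma.

\begin{lem}\label{lem:hex}
In any colouring of $G_n^m$ with clustering less than $n$, some clique receives $m+1$ distinct colours.
\end{lem}

\begin{proof}
Assume $m\ge1$. Lebesgue's covering theorem \cite[Theorem~IV~2]{HW} states that if finitely many closed sets cover an $m$-cube and none meets two opposite facets, then $m+1$ of them share a point. For each monochromatic component $X$, take the set of points of $[1,n]^m$ at which some vertex of $X$ has the largest barycentric coordinate, allowing ties. This set is closed, and it meets a facet only if $X$ does. Since $X$ has fewer than $n$ vertices, the theorem applies. Hence one simplex meets $m+1$ monochromatic components. They are pairwise adjacent, so their colours are distinct.
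\end{proof}

\subsection{Asymptotic Dimension}

The \emph{$\ell$-th power} of a graph $H$ joins distinct vertices at distance at most $\ell$ in $H$. We only use Gromov's asymptotic dimension for classes $\FF$ of bounded maximum degree. Such a class has \emph{asymptotic dimension at most $m$} if, for each $\ell\in\NN$, the $\ell$-th powers of the graphs in $\FF$ are $(m+1)$-colourable with clustering bounded in terms of $\FF$ and $\ell$.

Disjoint unions of grids $G^m_n$ have asymptotic dimension at most $m$ \cite{Gromov}. Bonamy et al.~\cite{BBEGLPS} proved that classes of bounded treewidth have asymptotic dimension at most $1$, and that proper minor-closed classes have asymptotic dimension at most $2$.

\subsection{Secluded Partitions}\label{sec:secluded}

A partition of $\RR^d$ into sets of $\ell_\infty$-diameter at most $1$ is \emph{$(k,\varepsilon)$-secluded} if each closed $\ell_\infty$-ball of radius $\varepsilon$ meets at most $k$ parts. Here $k$ is the \emph{degree} and $\varepsilon$ is the \emph{tolerance}. Vander Woude, Dixon, Pavan, Radcliffe and Vinodchandran~\cite{VDPRV1} introduced this notion to study rounding. They showed that the degree is at least $d+1$, achieved this degree with tolerance $\frac1{2d}$, and asked whether a larger tolerance is possible. They later used the Brunn--Minkowski inequality to show that $k\ge(1+2\varepsilon)^d$ \cite{VDPRV2}. See \cite{DGKKRST} for a related Euclidean problem.

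\subsection{Our Results}\label{sec:results}

Let $\mm=(m_1,\dots,m_s)$ be a non-empty sequence of non-negative integers. A class $\GG$ has \emph{type} $\mm$ if there are classes $\FF_1,\dots,\FF_s$ such that:
\begin{itemize}
\item each $\FF_j$ has bounded maximum degree and asymptotic dimension at most $m_j$, and
\item each $G\in\GG$ has a vertex-partition $V_1,\dots,V_s$ (with empty parts allowed) such that $G[V_j]\in\FF_j$ for each non-empty $V_j$.
\end{itemize}
The edges between different parts are arbitrary, so $\GG$ itself may have unbounded degree and infinite asymptotic dimension. Section~\ref{sec:colours} proves the following.

\begin{thm}\label{thm:types}
If $\GG_i$ has type $\mm_i=(m_{i,1},\dots,m_{i,s_i})$ for each $i\in[d]$, then
\[\cchi(\GG_1\boxtimes\dots\boxtimes\GG_d)\le\prod_{i=1}^d s_i+\sum_{i=1}^d\sum_{j=1}^{s_i}m_{i,j}.\]
For all $\mm_1,\dots,\mm_d$ there are classes of these types for which equality holds.
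\end{thm}

\begin{cor}\label{cor:nodegree}
Let $\GG_1,\dots,\GG_d$ be graph classes with $\dchi(\GG_i)\le s_i$.
\begin{enumerate}
\item[(a)] If each $\GG_i$ has bounded treewidth, then $\cchi(\GG_1\boxtimes\dots\boxtimes\GG_d)\le\prod_i s_i+\sum_i s_i$.
\item[(b)] If each $\GG_i$ excludes a minor, then $\cchi(\GG_1\boxtimes\dots\boxtimes\GG_d)\le\prod_i s_i+2\sum_i s_i$.
\end{enumerate}
Both bounds are attained for all $d,s_1,\dots,s_d\in\NN$.
\end{cor}

Bounded degree is the case $s_1=\dots=s_d=1$, which gives Theorem~\ref{thm:EW}(a) and (b). For $d=1$, the upper bounds are due to Alon, Ding, Oporowski and Vertigan~\cite{ADOV} and to Liu and Oum~\cite{LO}, respectively. If all $s_i=s$, then applying Theorem~\ref{thm:EW}(a) separately to each product of colour classes uses $(d+1)s^d$ colours, whereas the optimum is $s^d+sd$. For products of $d$ planar graphs, we show that the clustered chromatic number is $3^d+\Theta(d)$.

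Section~\ref{sec:clustering} concerns the clustering. Let $\mu(d)$ be the least integer for which there is a $d$-vertex tournament having at most $\mu(d)$ forward arcs in every vertex-ordering. Then $\mu(1)=0$, $\mu(2)=1$ and $\mu(3)=2$, and a cyclic triangle shows that $\mu(d)<\binom d2$ for all $d\ge3$. As observed by Erd\H{o}s and Moon~\cite{EM}, random tournaments do far better. Hoeffding's inequality and a union bound over the $d!$ orderings give
\[\mu(d)\le\tfrac12\tbinom d2+\tfrac12d^{3/2}\sqrt{\ln d}.\]

\begin{thm}\label{thm:trees}
Let $G$ be $k$-colourable with clustering $c$, and let $T_1,\dots,T_d$ be trees of maximum degree at most $\Delta$, where $\Delta\ge3$. Then $G\boxtimes T_1\boxtimes\dots\boxtimes T_d$ is $(k+d)$-colourable with clustering
\[2^d\,d!\,c\,(\Delta-1)^{(k-1)d+\mu(d)}.\]
\end{thm}

The method of \cite{EW} adds one tree at a time and gives the exponent $(k-1)d+\binom d2$. Theorem~\ref{thm:trees} also reduces the clustering in Theorem~\ref{thm:EW}(a) to $O_d(w^d\Delta^{d+\mu(d)})$.

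For $N\ge d+1$, let $c_N(d,\Delta)$ be the least $c$ such that every strong product of $d$ trees of maximum degree at most $\Delta$ is $N$-colourable with clustering $c$.

\begin{thm}\label{thm:lower}
For all $\Delta\ge3$ and $N\ge d+1$,
\[c_N(d,\Delta)\ge\tfrac12(\Delta-1)^{\frac{d^2}{2e\ln(2N)}-d}.\]
Moreover, $c_3(2,\Delta)\ge\frac14(\Delta-1)$ and $c_4(3,\Delta)\ge\frac1{14}(\Delta-1)^2$.
\end{thm}

Thus $c_{d+1}(d,\Delta)=\Theta(\Delta^{\mu(d)})$ for $d\le3$. In particular, the optimal clustering for three trees is quadratic in $\Delta$, where Theorem~\ref{thm:EW}(c) gives a cubic bound. For large $d$, a factor $O(\log d)$ remains between our upper and lower bounds on the exponent.

\section{Products without a Degree Assumption}\label{sec:colours}

\subsection{Woven Colourings}

We begin with a colouring of the grid in which every colour but one is confined to a sparse family of parallel hyperplanes. The proof is a variant of the usual pigeonhole argument for shifted grids.

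\begin{lem}\label{lem:weave}
Let $p\ge2$ be an integer and let $I$ be a finite set with $0\notin I$. Then $\ZZ^I$ has a colouring with colours $I\cup\{0\}$ such that:
\begin{enumerate}
\item[(a)] if $x$ has colour $r\in I$, then $x_r\equiv0\pmod p$;
\item[(b)] on each monochromatic component, each coordinate varies by at most $p(|I|+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L:=p(|I|+1)$. Colour $x$ by $0$ if no coordinate of $x$ is divisible by $p$. Otherwise, consider the $|I|+1$ multiples of $p$ modulo $L$. At least one of them occurs as a coordinate of $x$, and at least one does not. So there is $r\in I$ with
\[x_r\equiv0\pmod p\qquad\text{and}\qquad x_j\not\equiv x_r+p\pmod L\quad\text{for all }j\in I.\]
Colour $x$ by any such $r$. Then (a) holds.

On a component of colour $0$, each coordinate avoids the multiples of $p$. On a component of colour $r\in I$, the coordinate $x_r$ is constant since $p\ge2$. So each coordinate avoids the fixed residue $x_r+p$ modulo $L$. Coordinates change by at most $1$ along an edge, and (b) follows.
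\end{proof}

The next lemma lets us transfer this colouring to other graphs.

\begin{lem}\label{lem:coordinates}
Let $\FF$ be a class of maximum degree at most $\Delta$ and asymptotic dimension at most $m$. For each $R\in\NN$ there is $c\in\NN$ such that each $H\in\FF$ has functions $\lambda_1,\dots,\lambda_m:V(H)\to\ZZ$ with the following properties:
\begin{enumerate}
\item[(a)] each $\lambda_r$ changes by at most $1$ along each edge;
\item[(b)] every connected subgraph on which each $\lambda_r$ varies by at most $R$ has at most $c$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Colour the $(2R+1)$-th power of $H$ with colour classes $U_0,\dots,U_m$ and clustering $c_0=c_0(\FF,R)$. For $r\in[m]$, let $\lambda_r(v):=\min\{R+1,\dist_H(v,U_r)\}$. Then (a) holds.

Let $X$ be a subgraph as in (b). If $V(X)\subseteq U_0$, then $|V(X)|\le c_0$. Otherwise some $\lambda_r$ vanishes at a vertex of $X$, so $\lambda_r\le R$ on $X$. For each $v\in V(X)$, choose $v'\in U_r$ at distance at most $R$ from $v$. If $vw\in E(X)$, then $\dist_H(v',w')\le2R+1$. So all the vertices $v'$ lie in one monochromatic component of the power, and $|V(X)|\le c_0(\Delta+1)^R$.
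\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:types}]
Let $\Sigma:=\prod_i[s_i]$ and $M:=\sum_{i,j}m_{i,j}$. Let $p:=2|\Sigma|$ and $R:=p(M+1)$. Fix a bijection $a:\Sigma\to\{0,2,\dots,p-2\}$.

Consider $G_i\in\GG_i$ with its partition $V_{i,1},\dots,V_{i,s_i}$. Apply Lemma~\ref{lem:coordinates} with this $R$ to each $G_i[V_{i,j}]$. We obtain functions $\lambda_{i,j,r}$ for $r\in[m_{i,j}]$, and a common bound $c$ that depends only on $\GG_1,\dots,\GG_d$. Our colours are the elements of $\Sigma$ and the $M$ triples $(i,j,r)$.

The sets $V_\sigma:=\prod_iV_{i,\sigma_i}$, for $\sigma\in\Sigma$, partition the vertices of $G_1\boxtimes\dots\boxtimes G_d$. Let $I_\sigma$ be the set of triples $(i,j,r)$ with $j=\sigma_i$. Define $\Lambda_\sigma:V_\sigma\to\ZZ^{I_\sigma}$ by
\[\Lambda_\sigma(v)_{(i,j,r)}:=\lambda_{i,j,r}(v_i)-a(\sigma).\]
This map sends adjacent vertices to equal or adjacent points. Give $v\in V_\sigma$ the colour of $\Lambda_\sigma(v)$ from Lemma~\ref{lem:weave}, with the colour $0$ renamed $\sigma$.

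Suppose that $v\in V_\sigma$ and $w\in V_\tau$ are adjacent and have the same colour, where $\sigma\ne\tau$. This colour is a triple $(i,j,r)$ with $\sigma_i=\tau_i=j$. So $v_i$ and $w_i$ are equal or adjacent in $G_i[V_{i,j}]$, and $\lambda_{i,j,r}(v_i)$ and $\lambda_{i,j,r}(w_i)$ differ by at most $1$. By Lemma~\ref{lem:weave}(a), these two integers are congruent modulo $p$ to $a(\sigma)$ and $a(\tau)$, respectively. They are therefore both even, and hence equal. Thus $a(\sigma)=a(\tau)$, a contradiction.

So each monochromatic component $X$ lies in one set $V_\sigma$, and $\Lambda_\sigma$ maps $X$ into a monochromatic component of $\ZZ^{I_\sigma}$. The projection of $X$ to $G_i[V_{i,\sigma_i}]$ is connected. By Lemma~\ref{lem:weave}(b), each $\lambda_{i,\sigma_i,r}$ varies by at most $R$ on it. Hence each projection has at most $c$ vertices, and $|V(X)|\le c^d$.
\end{proof}

\subsection{Products of Grid-Closures}

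For $n\ge2$ and $t\ge1$, define $X_{n,t}(m_1,\dots,m_s)$ recursively as follows. Start with a copy of $G_n^{m_1}$, whose vertices have \emph{level} $1$. If $s\ge2$, then for each $(m_1+1)$-clique $Q$ of this grid, add $t$ disjoint copies of $X_{n,t}(m_2,\dots,m_s)$, join all their vertices to all of $Q$, and increase their levels by $1$.

The vertices at level $j$ induce disjoint copies of $G_n^{m_j}$. So the class
\[\XX_\mm:=\{X_{n,t}(\mm):n\ge2,\ t\ge1\}\]
has type $\mm$. For $\mm=(0,\dots,0)$ these graphs are the tree-closures whose products were studied in \cite{EW}. For $\mm=(1,\dots,1)$ the construction is due to Norin, Scott, Seymour and Wood~\cite{NSSW}. The next lemma completes the proof of Theorem~\ref{thm:types}.

\begin{lem}\label{lem:closures}
For all types $\mm_i=(m_{i,1},\dots,m_{i,s_i})$,
\[\cchi(\XX_{\mm_1}\boxtimes\dots\boxtimes\XX_{\mm_d})\ge\prod_i s_i+\sum_{i,j}m_{i,j}.\]
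\end{lem}

\begin{proof}
Fix $c\in\NN$ and let $n:=c+1$. Let $Y_i:=X_{n,1}(\mm_i)$, let $Y:=Y_1\boxtimes\dots\boxtimes Y_d$, and let $t:=c|E(Y)|+1$. Consider a colouring with clustering $c$ of
\[X:=X_{n,t}(\mm_1)\boxtimes\dots\boxtimes X_{n,t}(\mm_d).\]
The \emph{level vector} of a vertex of $X$ or $Y$ lists the levels of its coordinates. We first find a copy of $Y$ in which adjacent vertices with different level vectors have different colours.

Choose $z_{i,j}\in[t]$ uniformly and independently, for $i\in[d]$ and $2\le j\le s_i$. Embed $Y_i$ in $X_{n,t}(\mm_i)$ by always selecting the $z_{i,j}$-th of the $t$ copies attached to a clique at level $j-1$. This gives a random embedding $\phi:Y\to X$.

Let $uv$ be an edge of $Y$ whose ends have different level vectors. Say $u_i$ has level $j$ and $v_i$ has a smaller level. Fix all the random choices except $z_{i,j}$. Then $\phi(v)$ is determined, and $\phi(u)$ is uniformly distributed on $t$ distinct neighbours of $\phi(v)$. Fewer than $c$ of these have the colour of $\phi(v)$. So $\phi(u)\phi(v)$ is monochromatic with probability less than $c/t$. By the union bound, some $\phi$ makes no such edge monochromatic. Use this $\phi$ to colour $Y$.

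Next, for $j=1,\dots,\max_is_i$ in turn, we choose an $(m_{i,j}+1)$-clique $Q_{i,j}$ at level $j$ in each $Y_i$ with $s_i\ge j$. For such $i$, let $B_i$ be the level-$j$ grid attached to $Q_{i,j-1}$, or the level-$1$ grid if $j=1$. If $s_i<j$, let $B_i$ be a single vertex of $Q_{i,s_i}$. Then $B_1\boxtimes\dots\boxtimes B_d$ contains $G_n^{M_j}$, where
\[M_j:=\sum_{i\,:\,s_i\ge j}m_{i,j}.\]
By Lemma~\ref{lem:hex}, this product has a clique with $M_j+1$ colours. For each $i$ with $s_i\ge j$, extend the projection of that clique to an $(m_{i,j}+1)$-clique $Q_{i,j}$ of $B_i$.

Each set $\bigcup_jQ_{i,j}$ is a clique of $Y_i$, so the product of these sets is a clique of $Y$. It is partitioned into the non-empty sets $Q_\sigma:=\prod_iQ_{i,\sigma_i}$, for $\sigma\in\prod_i[s_i]$. By the choice of $\phi$, no colour appears in two sets $Q_\sigma$. If $\sigma=(\min\{j,s_i\})_{i\in[d]}$, then $Q_\sigma$ has at least $M_j+1$ colours. These vectors $\sigma$ are distinct for $j=1,\dots,\max_is_i$. So there are at least $\prod_is_i+\sum_jM_j$ colours in total.
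\end{proof}

\subsection{Treewidth and Minors}

\begin{proof}[Proof of Corollary~\ref{cor:nodegree}]
By \cite{BBEGLPS}, the class $\GG_i$ has type $(1,\dots,1)$ in case (a) and type $(2,\dots,2)$ in case (b), with $s_i$ entries. So Theorem~\ref{thm:types} gives the upper bounds.

For tightness, by Lemma~\ref{lem:closures} it suffices to check that the corresponding classes $\XX_\mm$ satisfy the hypotheses. Colouring by levels shows that $\dchi(\XX_\mm)\le s$, where $s$ is the length of $\mm$. The graph $X_{n,t}(m_1,\dots,m_s)$ is obtained by gluing, along cliques, the grid $G_n^{m_1}$ and copies of $X_{n,t}(m_2,\dots,m_s)$ with $m_1+1$ dominating vertices added. Now $G_n^1$ is a path and $G_n^2$ is planar. By induction on $s$, the graph $X_{n,t}(1,\dots,1)$ has treewidth at most $2s-1$, and $X_{n,t}(2,\dots,2)$ has no $K_{3s+2}$-minor.
\end{proof}

For powers of any given minor-closed class, we obtain the answer up to an additive term linear in $d$.

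\begin{cor}\label{cor:planar}
If $\GG$ is a proper minor-closed class with $\dchi(\GG)=s\ge1$, then
\[s^d\le\cchi(\boxtimes_d\GG)\le s^d+2sd.\]
If $\GG$ is the class of planar graphs, then $3^d+d\le\cchi(\boxtimes_d\GG)\le3^d+3d$.
\end{cor}

\begin{proof}
Liu~\cite{Liu} proved that a minor-closed class with defective chromatic number $s$ contains the closures of all rooted trees with $s$ levels. In particular it contains $\XX_{(0,\dots,0)}$, with $s$ zeros. The first claim follows from Lemma~\ref{lem:closures} and Corollary~\ref{cor:nodegree}(b).

Poh~\cite{Poh} proved that every planar graph has a vertex-partition into three induced linear forests. So planar graphs have type $(1,1,1)$, which gives the upper bound. The graphs in $\XX_{(0,1)}$ are outerplanar, so those in $\XX_{(0,0,1)}$ are planar. Lemma~\ref{lem:closures} gives the lower bound.
\end{proof}

\begin{qu}
What is the exact clustered chromatic number of the class of strong products of $d$ planar graphs?
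\end{qu}

\section{Consistent Colourings from Tournaments}\label{sec:clustering}

\subsection{Grids}

Esperet and Wood~\cite{EW} introduced consistent colourings, and constructed consistent $(k+1\!:\!k)$-colourings of paths. In their terminology, the next lemma gives a consistent $(k+d\!:\!k)$-colouring of $\ZZ^d$ for each tournament on $[d]$. A transitive tournament recovers the exponent in \cite{EW}, and the gain comes from tournaments that are far from transitive.

The proof borrows from chip-firing. The map $\Phi$ below is a reduced Laplacian, the remainders are the $G$-parking functions of Postnikov and Shapiro~\cite{PS}, and the last step is Dhar's burning algorithm~\cite{Dhar}. We prove everything that we use.

Let $D$ be a tournament on $[d]$, and write $i\to j$ for an arc. For an ordering $\pi$ of $[d]$, let $a^\pi_j$ be the number of vertices $i$ that precede $j$ in $\pi$ and satisfy $i\to j$. So $\|a^\pi\|_1$ is the number of forward arcs. For $k\in\NN$, define
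\[R(D,k):=\bigcup_\pi\,\{r\in\ZZ^d:0\le r\le a^\pi+(k-1)\one\}.\]

\begin{lem}\label{lem:tournament}
For every tournament $D$ on $[d]$ and every $k\in\NN$, there are colourings $f_0,\dots,f_{k-1}$ of $\ZZ^d$, using a common set of $k+d$ colours, such that:
\begin{enumerate}
\item[(a)] $f_t(x)\ne f_u(y)$ whenever $t\ne u$ and $\|x-y\|_\infty\le1$;
\item[(b)] each monochromatic component of each $f_t$ lies in a translate of $R(D,k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Define a linear map $\Phi:\ZZ^d\to\ZZ^d$ by
\[\Phi(n)_j:=kn_j+\sum_{i\,:\,i\to j}(n_j-n_i).\]
If $n\le n'$ and $n_j=n'_j$, then
\begin{equation}\label{eq:mono}
\Phi(n')_j=\Phi(n)_j-\sum_{i\,:\,i\to j}(n'_i-n_i)\le\Phi(n)_j.
\end{equation}

For $x\in\ZZ^d$, let $F(x):=\{n\in\ZZ^d:\Phi(n)\le x\}$. This set is non-empty because $\Phi(\one)=k\one$. It is bounded above, since a largest coordinate $n_j$ of $n\in F(x)$ satisfies $kn_j\le\Phi(n)_j\le x_j$. By \eqref{eq:mono}, it is closed under coordinatewise maximum. So $F(x)$ has a greatest element $\nu(x)$.

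Let $\tau(x):=\sum_j\nu(x)_j$. The map $\nu$ is order-preserving and $\nu(x+k\one)=\nu(x)+\one$. Hence
\begin{equation}\label{eq:tau}
x\le y\le x+k\one\quad\Longrightarrow\quad0\le\tau(y)-\tau(x)\le d.
\end{equation}
Define
\[f_t(x):=\big(t+\tau(x+t\one)\big)\bmod(k+d).\]

To prove (a), let $0\le t<u\le k-1$ and $\|x-y\|_\infty\le1$. Then $x+t\one\le y+u\one\le x+(t+k)\one$. By \eqref{eq:tau},
\[1\le\big(u+\tau(y+u\one)\big)-\big(t+\tau(x+t\one)\big)\le k-1+d,\]
so $f_t(x)\ne f_u(y)$.

The key to (b) is the following claim: \emph{if $\|x-y\|_\infty\le1$, then $\nu(x)\le\nu(y)$ or $\nu(y)\le\nu(x)$.} Suppose not. Then the disjoint sets
\[A:=\{i:\nu(x)_i>\nu(y)_i\}\qquad\text{and}\qquad B:=\{j:\nu(x)_j<\nu(y)_j\}\]
are both non-empty. Let $n$ be the coordinatewise maximum of $\nu(x)$ and $\nu(y)$. Since $B\neq\emptyset$, we have $n\notin F(x)$, so $\Phi(n)_j\ge x_j+1$ for some $j$. By \eqref{eq:mono} applied to $\nu(x)\le n$, we have $j\in B$. Now \eqref{eq:mono} applied to $\nu(y)\le n$ gives
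\[x_j+1\le\Phi(n)_j\le y_j-|\{i\in A:i\to j\}|.\]
As $y_j\le x_j+1$, there is no arc from $A$ to $j$. By symmetry, some $i\in A$ receives no arc from $B$. Then there is no arc between $i$ and $j$, which is impossible in a tournament. This proves the claim.

Suppose that $x$ and $y$ are adjacent and $f_t(x)=f_t(y)$. Let $x':=x+t\one$ and $y':=y+t\one$, and let $z$ be their coordinatewise minimum. By \eqref{eq:tau}, both $\tau(x')$ and $\tau(y')$ lie between $\tau(z)$ and $\tau(z)+d$. They are congruent modulo $k+d$, so they are equal. By the claim, $\nu(x')=\nu(y')$. Thus $\nu(x+t\one)$ is constant on each monochromatic component of $f_t$.

It remains to show that for every $x$, the remainder $r:=x-\Phi(\nu(x))$ lies in $R(D,k)$. Certainly $r\ge0$. For non-empty $S\subseteq[d]$ we have $\nu(x)+\one_S\notin F(x)$, so $r_j<\Phi(\one_S)_j$ for some $j$. Since $\Phi(\one_S)$ is non-positive outside $S$, we have $j\in S$, and therefore
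\[r_j\le k-1+|\{i\notin S:i\to j\}|.\]
Start with $S=[d]$ and repeatedly delete such an element $j$ from $S$. If $\pi$ is the order of deletion, then $r\le a^\pi+(k-1)\one$, as required.
\end{proof}

For example, if $D$ is a cyclic triangle, then $R(D,1)=\{0,1\}^3\setminus\{\one\}$. So $\ZZ^3$ has a $4$-colouring in which each monochromatic component fits in a unit cube with its top corner removed.

The lemma improves the tolerance $\frac1{2d}$ from Section~\ref{sec:secluded} for every $d\ge3$. Unlike in \cite{VDPRV1}, the parts are not cubes.

\begin{cor}\label{cor:secluded}
For each $d\in\NN$, there is a $(d+1,\varepsilon)$-secluded partition of $\RR^d$ with $\varepsilon=1/(2\lfloor d/2\rfloor+2)$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:tournament} with $k=1$ to a tournament with all in-degrees at most $\lfloor d/2\rfloor$. The sets $V(X)+[0,1)^d$, over all monochromatic components $X$, partition $\RR^d$ and have $\ell_\infty$-diameter at most $\lfloor d/2\rfloor+1$. The points $x\in\ZZ^d$ for which $x+[0,1)^d$ meets a given closed ball of radius $\frac12$ form a clique. A clique meets at most $d+1$ monochromatic components. Rescaling gives the result.
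\end{proof}

\subsection{Trees and Treewidth}

The \emph{depth} of a vertex in a rooted tree is its distance from the root. The \emph{depth vector} of a vertex in a product of rooted trees lists the depths of its coordinates.

\begin{lem}\label{lem:count}
Let $T_1,\dots,T_d$ be rooted trees in which each vertex has at most $b$ children, where $b\ge2$. Let $R$ be a union of $B$ boxes of the form $\{r\in\ZZ^d:0\le r\le a\}$, each with $\|a\|_1\le h$. If the depth vectors of a connected subgraph $X$ of $T_1\boxtimes\dots\boxtimes T_d$ lie in a translate of $R$, then $|V(X)|\le2^dB\,b^h$.
\end{lem}

\begin{proof}
Let the translate be $z+R$. The projection of $X$ to $T_i$ is connected, so it lies in the subtree rooted at a single vertex of depth at least $z_i$. It therefore has at most $b^{r_i}$ vertices of depth $z_i+r_i$. So $X$ has at most $b^{\|r\|_1}$ vertices with depth vector $z+r$. The sum of this bound over one box is $\prod_i(1+b+\dots+b^{a_i})\le2^db^h$.
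\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Root each $T_i$ at a vertex of degree at most $1$, so each vertex has at most $\Delta-1$ children. Let $D$ be a tournament attaining $\mu(d)$, and take $f_0,\dots,f_{k-1}$ from Lemma~\ref{lem:tournament}. Let $g:V(G)\to\{0,\dots,k-1\}$ be a colouring with clustering $c$. Colour $(v,v_1,\dots,v_d)$ by $f_{g(v)}(x)$, where $x$ is the depth vector of $(v_1,\dots,v_d)$.

Let $X$ be a monochromatic component. By Lemma~\ref{lem:tournament}(a), $g(v)$ takes a single value $t$ on $X$. So the projection of $X$ to $G$ has at most $c$ vertices. The projection of $X$ to $T_1\boxtimes\dots\boxtimes T_d$ is connected. Its depth vectors lie in a monochromatic component of $f_t$, and hence in a translate of $R(D,k)$. Apply Lemma~\ref{lem:count} with $B=d!$ and $h=(k-1)d+\mu(d)$, and multiply the bounds on the two projections.
\end{proof}

Taking $G=K_1$ gives, uniformly in $\Delta\ge3$,
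\[c_{d+1}(d,\Delta)\le2^dd!\,(\Delta-1)^{\mu(d)}\le(\Delta-1)^{(1/4+o(1))d^2}.\]
As in Theorem~\ref{thm:EW}(c), one of the $d$ trees may have arbitrary degree: take it as $G$, with $k=2$ and $c=1$. The exponent is then $d-1+\mu(d-1)$. This is still at most $(\frac14+o(1))d^2$, and it is less than $\binom d2$ for all $d\ge4$.

\begin{cor}\label{cor:treewidth}
Let $w,\Delta\in\NN$. A strong product of $d$ graphs of treewidth less than $w$ and maximum degree at most $\Delta$ is $(d+1)$-colourable with clustering $d!\,(36w\Delta)^d(6\Delta)^{\mu(d)}$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:DW}, the product is contained in $K_c\boxtimes T_1\boxtimes\dots\boxtimes T_d$, where $c=(18w\Delta)^d$ and each $T_i$ is a tree of maximum degree at most $6\Delta$. Apply Theorem~\ref{thm:trees} with $G=K_c$ and $k=1$.
\end{proof}

\subsection{Lower Bounds}

We restrict a colouring of a product of trees to a random grid, and then apply the volume argument of \cite{VDPRV2}. It uses the Brunn--Minkowski inequality: for non-empty bounded open sets $U,V\subseteq\RR^d$,
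\[\vol(U+V)^{1/d}\ge\vol(U)^{1/d}+\vol(V)^{1/d}.\]

Let $\delta(x,y):=\sum_i\max\{y_i-x_i,0\}$. For an integer $h\ge0$, call $A\subseteq\ZZ^d$ \emph{$h$-small} if $\delta(x,y)\le h$ for all $x,y\in A$. Let $M(d,h)$ be the maximum size of an $h$-small set.

\begin{lem}\label{lem:volume}
Let $\Delta\ge3$, $b:=\Delta-1$ and $c:=c_N(d,\Delta)$. For every integer $h\ge0$,
\[N\ge\big(1-cb^{-h-1}\big)\big(1+M(d,h)^{-1/d}\big)^d.\]
\end{lem}

\begin{proof}
Let $T$ be the complete $b$-ary tree with depths $0,\dots,n-1$. Fix an $N$-colouring with clustering $c$ of the product of $d$ copies of $T$. Choose a uniformly random root--leaf path in each copy, independently. For $x\in\{0,\dots,n-1\}^d$, let $v(x)$ be the vertex with depth vector $x$ in the product of these paths. Call $x$ \emph{bad} if the monochromatic component containing $v(x)$ contains some $v(y)$ with $\delta(x,y)>h$, and \emph{good} otherwise.

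Conditioned on $v(x)$, a given vertex with depth vector $y$ equals $v(y)$ with probability at most $b^{-\delta(x,y)}$. So $x$ is bad with probability at most $cb^{-h-1}$. Fix paths for which at least $(1-cb^{-h-1})n^d$ points are good.

Partition the good points $x$ according to the monochromatic component containing $v(x)$. Each part $A$ is $h$-small. Let $A^+:=A+(0,2)^d$. The Brunn--Minkowski inequality for $A+(0,1)^d$ and $(0,1)^d$ gives
\[\vol(A^+)\ge\big(|A|^{1/d}+1\big)^d\ge|A|\big(1+M(d,h)^{-1/d}\big)^d.\]
If $A^+$ meets $B^+$ for distinct parts $A$ and $B$, then some point of $A$ is adjacent to some point of $B$, so the two components have different colours. Hence the sets $A^+$ cover each point of $(0,n+1)^d$ at most $N$ times, and $\sum_A\vol(A^+)\le N(n+1)^d$. Divide by $n^d$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $b:=\Delta-1$ and $c:=c_N(d,\Delta)$. Let $A$ be $h$-small and put $U:=A+(0,1)^d$. Then $U-U$ lies in the $\ell_1$-ball of radius $2h+d$, which has volume $2^d(2h+d)^d/d!$. By the Brunn--Minkowski inequality, $\vol(U-U)\ge2^d|A|$. Since $d!\ge(d/e)^d$,
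\[M(d,h)^{1/d}\le u:=e(2h+d)/d.\]
Take $h:=\lfloor\log_b(2c)\rfloor$, so that $cb^{-h-1}<\frac12$. Lemma~\ref{lem:volume} gives
\[\ln(2N)\ge d\ln(1+1/u)\ge d/(u+1).\]
Rearranging yields $h\ge\frac{d^2}{2e\ln(2N)}-d$. The first claim follows since $c\ge\frac12b^h$.

For $d=2$ and $N=3$, take $h=0$. Since $M(2,0)=1$, Lemma~\ref{lem:volume} gives $3\ge4(1-c/b)$. So $c\ge b/4$.

For $d=3$ and $N=4$, take $h=1$. Distinct points of a $1$-small set differ by $\pm e_i$ or by $e_i-e_j$, where $e_1,e_2,e_3$ is the standard basis. So their images under $x\mapsto(x,-x_1-x_2-x_3)$ are at Euclidean distance exactly $\sqrt2$. An equilateral set in a $3$-dimensional Euclidean space has at most four points, so $M(3,1)\le4$. As $(1+4^{-1/3})^3>4.33$, Lemma~\ref{lem:volume} gives $c/b^2\ge1-4/4.33>\frac1{14}$.
\end{proof}

With somewhat more colours, the exponent in Theorem~\ref{thm:lower} has the right order. This follows from the random covering method of Rogers~\cite{Rogers}, which was applied to secluded partitions in \cite{GKKM}.

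\begin{prop}\label{prop:many}
Fix $\varepsilon>0$. If $d$ is sufficiently large, $d^{1+\varepsilon}\le N\le e^{d/12}$ and $\Delta\ge3$, then
\[c_N(d,\Delta)=(\Delta-1)^{\Theta(d^2/\log N)},\]
where the implied constants depend only on $\varepsilon$.
\end{prop}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:lower}. For the upper bound, let $C:=2(1+\varepsilon)/\varepsilon$ and $q:=1+\lceil Cd/\ln N\rceil$. For large $d$ we have $q\le d$ and
\[N(1-1/q)^d\ge Ne^{-d/(q-1)}\ge N^{1-1/C}\ge d^{1+\varepsilon/2}>d\ln q.\]

Choose $z^1,\dots,z^N\in[q]^d$ uniformly and independently. Call $t\in[N]$ \emph{available} at $x\in\ZZ^d$ if $x_i\not\equiv z^t_i\pmod q$ for all $i$. A given $x$ has no available colour with probability at most $\exp(-N(1-1/q)^d)<q^{-d}$. Only the residues of $x$ modulo $q$ matter, so for some choice every point has an available colour.

Colour each point by an available colour. Then each monochromatic component lies in a translate of $\{0,\dots,q-2\}^d$. Colour the product of trees by depth vectors, as in the proof of Theorem~\ref{thm:trees}. By Lemma~\ref{lem:count}, the clustering is at most $2^d(\Delta-1)^{d(q-2)}\le(\Delta-1)^{d+Cd^2/\ln N}$.
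\end{proof}

For exactly $d+1$ colours, we have placed the optimal exponent between $\Omega(d^2/\log d)$ and $(\frac14+o(1))d^2$, but we have not determined its order. The same logarithmic gap is open for secluded partitions. Since $\mu(d)\ge\frac12\binom d2$, no other choice of tournament improves the constant $\frac14$ in our bound. We also do not improve the clustering $d!$ obtained in \cite{EW} for products of paths.

\begin{qu}
Is $c_{d+1}(d,\Delta)=(\Delta-1)^{\Theta(d^2)}$?
\end{qu}

\begin{thebibliography}{99}\small

\bibitem{ADOV} N.~Alon, G.~Ding, B.~Oporowski and D.~Vertigan. Partitioning into graphs with only small components. \emph{J. Combin. Theory Ser. B} 87:231--243, 2003.

\bibitem{BBEGLPS} M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H.~Liu, F.~Pirot and A.~Scott. Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces. \emph{J. Eur. Math. Soc.} 26:3739--3791, 2024.

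\bibitem{CGH} R.~Campbell, J.~P.~Gollin, K.~Hendrey, T.~Lesgourgues, B.~Mohar, Y.~Tamitegama, J.~Tan and D.~R.~Wood. Clustered colouring of graph products. arXiv:2407.21360.

\bibitem{Dhar} D.~Dhar. Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.} 64:1613--1616, 1990.

\bibitem{DW} M.~Distel and D.~R.~Wood. Tree-partitions with small bounded degree trees. arXiv:2210.12577.

\bibitem{DGKKRST} O.~Dunkelman, Z.~Geyzel, C.~Keller, N.~Keller, E.~Ronen, A.~Shamir and R.~J.~Tessler. Error resilient space partitioning. arXiv:2008.03675.

\bibitem{EM} P.~Erd\H{o}s and J.~W.~Moon. On sets of consistent arcs in a tournament. \emph{Canad. Math. Bull.} 8:269--271, 1965.

\bibitem{EW} L.~Esperet and D.~R.~Wood. Colouring strong products. arXiv:2205.04953.

\bibitem{GKKM} S.~Ghentiyala, P.~Kamath, R.~Kumar and P.~Manurangsi. Overcoming the randomness-utility trade-off in answering differentially private linear queries. arXiv:2609.02880.

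\bibitem{Gromov} M.~Gromov. Asymptotic invariants of infinite groups. In \emph{Geometric Group Theory}, vol.~2. Cambridge Univ. Press, 1993.

\bibitem{HW} W.~Hurewicz and H.~Wallman. \emph{Dimension Theory}. Princeton Univ. Press, 1941.

\bibitem{Liu} C.-H.~Liu. Defective coloring is perfect for minors. arXiv:2208.10729.

\bibitem{LO} C.-H.~Liu and S.~Oum. Partitioning $H$-minor free graphs into three subgraphs with no large components. \emph{J. Combin. Theory Ser. B} 128:114--133, 2018.

\bibitem{NSSW} S.~Norin, A.~Scott, P.~Seymour and D.~R.~Wood. Clustered colouring in minor-closed classes. \emph{Combinatorica} 39:1387--1412, 2019.

\bibitem{Poh} K.~S.~Poh. On the linear vertex-arboricity of a planar graph. \emph{J. Graph Theory} 14:73--75, 1990.

\bibitem{PS} A.~Postnikov and B.~Shapiro. Trees, parking functions, syzygies, and deformations of monomial ideals. \emph{Trans. Amer. Math. Soc.} 356:3109--3142, 2004.

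\bibitem{Rogers} C.~A.~Rogers. A note on coverings. \emph{Mathematika} 4:1--6, 1957.

\bibitem{VDPRV1} J.~Vander Woude, P.~Dixon, A.~Pavan, J.~Radcliffe and N.~V.~Vinodchandran. Geometry of rounding. arXiv:2211.02694.

\bibitem{VDPRV2} J.~Vander Woude, P.~Dixon, A.~Pavan, J.~Radcliffe and N.~V.~Vinodchandran. Geometry of rounding: near optimal bounds and a new neighborhood Sperner's lemma. arXiv:2304.04837.

\end{thebibliography}
\end{document}
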